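\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\W}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\title{Spectral gaps for potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral gap, nonlinear Fourier transform, Beurling--Malliavin density, Schur parameters}

\begin{document}

\begin{abstract}
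We study potentials whose nonlinear Fourier transform vanishes on an interval.
We show that such a potential agrees on a half-line, up to a factor close to $1$,
with a signal whose ordinary Fourier transform has almost the same gap. As a
result, the gap theorems of Beurling and Levinson and the oscillation theorem of
Eremenko and Novikov hold for the scattering transform, on the line and on the
integers. On the integers we obtain exact nonlinear versions of the theorems of
Mitkovski--Poltoratski and Beurling--Malliavin, and we prove the theorems of
Fabry and P\'olya for summable Schur parameters.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{potential on $\Z$} is a summable sequence $q$ with $|q_n|<1$. A
\emph{potential on $\R$} is a function $q\in L^1\cap L^2$. We write $\|q\|$ for
$\sum|q_n|$ in the first case and for $\|q\|_1+\|q\|_2$ in the second. For real
$k$, let $R$ be the solution of
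\begin{equation}\label{ric}
R_n=\frac{R_{n+1}+q_ne^{ikn}}{1+\bar q_ne^{-ikn}R_{n+1}}
\qquad\text{or}\qquad
-\partial_xR_x=q(x)e^{ikx}-\overline{q(x)}e^{-ikx}R_x^2
\end{equation}
that tends to zero at $+\infty$. Its limit $r(k)$ at $-\infty$ is the reflection
coefficient of the corresponding CMV matrix or Dirac system, also called the
\emph{nonlinear Fourier transform} of $q$, see \cite{TT}. To first order in $q$
it is the ordinary Fourier transform.

We say that $q$ has a \emph{nonlinear gap} $(-a,a)$ if $r$ vanishes on that
interval, and a \emph{linear gap} $(-a,a)$ if its ordinary Fourier transform
does. On $\Z$ we always assume $a\le\pi$. A potential with a nonlinear gap is
transparent at low frequencies. How sparse can it be, and how rarely can it
change sign?

For linear gaps the answer is known. Eremenko and Novikov \cite{EN} proved that a
non-zero real measure with a gap $(-a,a)$ changes sign with lower density at
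least $a/\pi$. Mitkovski and Poltoratski \cite{MP}, building on \cite{P}, turned
this inequality into an equality. Let $G(A,B)$ be the supremum of those $a$ for
which some non-zero finite real measure, with positive part on $A$ and negative
part on $B$, has a linear gap $(-a,a)$; here $\sup\emptyset=0$. For sets of
integers their result takes the following form.

\begin{thmA}[\cite{MP}]
If $A,B\subset\Z$ are disjoint, then $G(A,B)=\pi D(A,B)$.
\end{thmA}

Here $D(A,B)$ is the largest Beurling--Malliavin density of a sequence that
alternates between $A$ and $B$, see section \ref{prelim}.

These theorems do not pass to $r$ by the usual perturbation argument, even for
small $q$. A signal with a gap can be exponentially smaller on one interval than
on the next. The cubic term of $r$ carries mass from points $x_1,x_2,x_3$ to
$x_1-x_2+x_3$, so an additive error can swamp the signal there. Our main result
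says that in the presence of a gap the error can be made \emph{multiplicative}.

\begin{theorem}\label{lin}
Let $0<b<a$ and let $q$ be a potential on $\Z$ or on $\R$ with a nonlinear gap
$(-a,a)$.
\begin{itemize}
\item[(i)] If $\|q\|$ is less than a constant depending only on $a$ and $b$, then
there is a multiplier $\omega$ with $|\omega-1|\le C(a,b)\|q\|^2$ such that
$\omega q$ has a linear gap $(-b,b)$.
\item[(ii)] For $q$ of any size and every $\epsilon>0$ there is a summable
$\gamma$ with a linear gap $(-b,b)$ such that $|\gamma-q|\le\epsilon|q|$ on some
half-line $[N,\infty)$.
\end{itemize}
If $q$ is real, then $\omega$ and $\gamma$ can be chosen real.
\end{theorem}

Since $\gamma$ has the zeros, the signs and the size of $q$ on a half-line, the
linear gap theorems now transfer. The next statement contains the nonlinear
versions of the theorems of Eremenko--Novikov, Beurling and Levinson, the last
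two in the one-sided form found in \cite{MP}.

\begin{corollary}\label{classical}
Let $q\ne0$ be a real potential on $\Z$ or on $\R$ with a nonlinear gap $(-a,a)$.
\begin{itemize}
\item[(i)] The number $\operatorname{sc}(t)$ of sign changes of $q$ on $(0,t)$
satisfies $\liminf\limits_{t\to\infty}\operatorname{sc}(t)/t\ge a/\pi$.
\item[(ii)] There is no long family of intervals on which $q\le0$.
\item[(iii)] If $w\ge0$ increases on $[0,\infty)$ and
$\int_1^\infty w(t)t^{-2}dt=\infty$, then $q^+e^w$ is not summable over
$[0,\infty)$.
\end{itemize}
\end{corollary}

On the integers we also prove the converse. Define $G_{\rm nl}(A,B)$ in the same
way as $G(A,B)$, with real potentials on $\Z$ and nonlinear gaps.

\begin{theorem}\label{osc}
If $A,B\subset\Z$ are disjoint, then $G_{\rm nl}(A,B)=\pi D(A,B)$.
\end{theorem}

\begin{corollary}\label{BM}
Let $X\subset\Z$. The supremum of those $a$ for which a non-zero potential
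supported on $X$ has a nonlinear gap $(-a,a)$ equals $\pi D_*(X)$, where $D_*$ is
the interior Beurling--Malliavin density.
\end{corollary}

The exterior density of $\Lambda\subset\Z$ is
$D^*(\Lambda)=1-D_*(\Z\setminus\Lambda)$, see \cite{BBU}. So the corollary is
the Beurling--Malliavin theorem \cite{BM} for the nonlinear transform: the
infimum of the lengths of arcs that carry the transform of a non-zero potential
vanishing on $\Lambda$ is $2\pi D^*(\Lambda)$.

Theorem \ref{lin} also has a version for analytic continuation. Put
$I_a=\{e^{ik}:|k|<a\}$.

\begin{theorem}\label{schur}
Let $f$ be a Schur function with summable parameters $q_0,q_1,\dots$, and let
$0<b<a\le\pi$. If $f$ continues analytically across $I_a$, then there are numbers
$\omega_n\to1$, real if $q$ is real, such that $\sum\omega_nq_nz^n$ continues
analytically across $I_b$.
\end{theorem}

\begin{corollary}\label{fabry}
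Let $f$ be a Schur function with summable parameters,
$\limsup|q_n|^{1/n}=1$, and let $0\le\Delta<1$.
\begin{itemize}
\item[(i)] If $q$ vanishes outside a set of density $\Delta$, then every closed
arc of length $2\pi\Delta$ contains a singular point of $f$. For $\Delta=0$ the
circle is a natural boundary.
\item[(ii)] If $q$ is real and its sign changes lie in a set of density $\Delta$,
then $f$ has a singular point $e^{ik}$ with $|k|\le\pi\Delta$.
\end{itemize}
\end{corollary}

By the theorems of Geronimus, Baxter and Nevai--Totik (see \cite{S1}), part (i)
can be restated for orthogonal polynomials. Let $w>0$ be a weight on the circle
with absolutely convergent Fourier series, whose Verblunsky coefficients vanish
outside a set of density $\Delta$. If $w$ is real analytic on an arc longer than
$2\pi\Delta$, then it is real analytic on the whole circle.

The closest earlier results compare $q$ with the Fourier coefficients of its
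transform additively. Baxter's theorem does so in $\ell^1$ with a
submultiplicative weight; see \cite{S1}, and \cite{Mn} for a recent version. Gap
theorems need weights that are not submultiplicative. Simon \cite{S3} related the
singularities of $\sum q_nz^n$ to those of the Szeg\H o function when $q$ decays
exponentially, which is the case excluded in Corollary \ref{fabry}. The methods of
Remling \cite{R} and Breuer--Simon \cite{BS} rely on right limits, and these
vanish for summable potentials. Gonchar \cite{G} proved a natural boundary theorem
for a different expansion, the $C$-fraction. We know of no earlier density bound
for the support or the sign changes of a summable potential with a nonlinear gap.

The proof of Theorem \ref{lin} rests on two observations. First, a Mellin
transform in the spectral variable turns the solution of \eqref{ric} into the
Cauchy integral of a measure in the plane that has a \emph{linear} gap. The part
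of this measure on $\R$ is $q$. The rest is obtained by convolving the Cauchy
integral with itself along vertical lines. (The transform is a form of the
classical interpolation of Taylor coefficients, see \cite{E}, and the convolution
equation is a relative of Simon's $A$-equation \cite{S2}.) Second, every positive
harmonic function in a half-plane is subadditive along vertical lines. Weights
that are arbitrarily irregular on $\R$ are therefore submultiplicative in the
direction in which we convolve.

Our results stop short in two respects. They do not cover all square summable
potentials, and on $\R$ we prove the necessary conditions but not their converses.

\section{Preliminaries}\label{prelim}

A family of disjoint intervals $J$ is \emph{long} if
$\sum|J|^2/(1+\dist(0,J))^2=\infty$, and \emph{short} otherwise. A \emph{short
partition} is a short family that covers $\R$ and whose lengths tend to infinity.
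For disjoint $A,B\subset\Z$, let $D(A,B)$ be the supremum of those $d\ge0$ for
which some increasing sequence, alternating between $A$ and $B$, has at least
$d|J|$ terms in all but finitely many intervals $J$ of some short partition. Using
arbitrary sequences in $X$ instead, we get $D_*(X)$. Integer sequences satisfy the
energy condition of \cite{MP} automatically, and their density can be lowered by
deleting pairs of neighbours. Thus Theorem A is a special case of the oscillation
theorem of \cite{MP}.

Let $q$ be a potential on $\Z$ and write $z=e^{ik}$. Then $f_n=z^{-n}R_n$ is the
Schur function with parameters $q_n,q_{n+1},\dots$. Let $R_n^-$ be the solution of
\eqref{ric} that tends to zero at $-\infty$. Then $-z^{1-n}R_n^-$, as a function
of $1/z$, is the Schur function with parameters $q_{n-1},q_{n-2},\dots$. Since
$|(w+q_n)/(1+\bar q_nw)|\le|w|+|q_n|$ for $|w|\le1$,
\begin{equation}\label{apriori}
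|z^{-n}R_n|\le\sum_{j\ge0}|q_{n+j}||z|^j\quad(|z|\le1),\qquad
|z^{-n}R_n^-|\le\sum_{j\ge1}|q_{n-j}||z|^{-j}\quad(|z|\ge1).
\end{equation}
For $|z|=1$ each step of \eqref{ric} is a hyperbolic isometry of the disc. Hence
there is only one solution in the disc that tends to zero at a given end, and
$r(k)=0$ if and only if $R_n=R_n^-$. If $q$ has a nonlinear gap $(-a,a)$, then
$R_n^-$ continues $R_n$ analytically across $I_a$. We keep the notation $R_n$,
$f_n$ for the continuations.

We need a few standard facts, see \cite{TT}. The products
\begin{equation}\label{prod}
\prod_{j\ge n}\begin{pmatrix}1&q_jz^j\\ \bar q_jz^{-j}&1\end{pmatrix}
=\begin{pmatrix}\bar v_n&z^nu_n\\ z^{-n}\bar u_n&v_n\end{pmatrix},\qquad|z|=1,
\end{equation}
converge in the Wiener algebra $\W$. The functions $u_n,v_n$ are analytic in the
disc, $v_n$ has no zeros in the closed disc, $v_n(0)=1$, $f_n=u_n/v_n$, and
$|v_n|^2-|u_n|^2=\Pi_n:=\prod_{j\ge n}(1-|q_j|^2)$. Likewise $R_n^-$ is a quotient
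of entries of the product over $j<n$. By Wiener's lemma it converges in $\W$ as
$n\to+\infty$. The zeros of $r$ are those of the upper right entry of the full
product. Reflecting $q$ about the origin replaces $k$ by $-k$ in that entry, and
so preserves nonlinear gaps. Finally, $r\equiv0$ only if $q=0$. The last three
statements also hold on $\R$, with a product integral in place of \eqref{prod}.

\begin{lemma}\label{mn}
Let $q$ be a potential on $\Z$ with a nonlinear gap $(-a,a)$, and let $a_1<a$.
There are numbers $m_n\ge|q_n|$ with $\sum m_n\le C(a,a_1)\|q\|$ such that
\[
|f_n(z)|\le m_n\min(1,|z|^{-1}),\qquad|f_n(z)-q_n|\le m_n|z|\qquad(|\arg z|\le a_1).
\]
\end{lemma}

\begin{proof}
By \eqref{apriori}, $\sum|f_n(z)|\le\|q\|/|1-|z||$. The square root of a finite
partial sum is subharmonic, and its majorant is locally integrable with respect to
area. So $\sum|f_n|\le C\|q\|$ on compact subsets of the domain of analyticity.
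By the mean value inequality, the maxima of $|f_n|$ on
$\{|\arg z|\le a_1\}\cup\{|z|\le1/2\}\cup\{|z|\ge2\}$ have sum at most $C\|q\|$.
Now apply the Schwarz lemma at $0$ and at $\infty$.
\end{proof}

Put $Y_0=[-1,1]$ and $Y_j=\{2^{j-1}<|y|\le2^j\}$ for $j\ge1$. We use one of
Beurling's convolution algebras \cite{Be}, with the norm
\[
\|g\|_\A=\sum_{j\ge0}2^{j/3}\|g\|_{L^{3/2}(Y_j)}.
\]
We have $\|g\|_1\le C\|g\|_\A$, and $\|g\|_\A\le CL^{1/3}\|g\|_{3/2}$ if $g$ is
supported in $[-L,L]$, $L\ge1$. Splitting $g_2$ over the sets $Y_j$ gives
\begin{equation}\label{tame}
\Big\|\int_{|t|\le|y-t|}|g_1(t)g_2(y-t)|\,dt\Big\|_\A\le C\|g_1\|_1\|g_2\|_\A,
\qquad\|g_1*g_2\|_\A\le C\|g_1\|_\A\|g_2\|_\A.
\end{equation}

Throughout, $s=x+iy$ and $\zeta=\xi+i\eta$. Our measures have the form
$\mu=\mu_\R+g_\xi(\eta)\,d\eta\,d\nu(\xi)$, where $\mu_\R$ lives on $\R$ and $\nu$
is either Lebesgue measure or the counting measure of a sequence. We set
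\[
\|\mu\|_*=|\mu_\R|(\R)+\int\|g_\xi\|_\A\,d\nu(\xi),\qquad
\CC\mu(s)=\int\frac{d\mu(\zeta)}{s-\zeta},
\]
and consider $\CC\mu$ only on vertical lines of $|\mu|$-measure zero.

\begin{lemma}\label{cauchy}
With norms taken in the variable $y$,
\begin{gather*}
\big\|1_{|y|>1}\big(\CC\mu(s)+\CC\mu(\bar s)\big)\big\|_\A\le C\|\mu\|_*,\\
\|\CC\mu(s)\|_{L^{3/2}(Y_0)}\le C\|\mu\|_*+C\int|x-t|^{-1/3}d|\mu_\R|(t).
\end{gather*}
\end{lemma}

\begin{proof}
It is enough to treat a unit point mass on $\R$, and a density $g$ on one vertical
line that is supported in $[-L,L]$, $L\ge1$, with $\|g\|_{3/2}\le L^{-1/3}$. Let
$p=x-\xi$. For $|y|\ge2|\eta|$,
\[
\Big|\frac1{p+i(y-\eta)}+\frac1{p-i(y+\eta)}\Big|\le C\,\frac{|p|+|\eta|}{p^2+y^2},
\qquad\text{and}\qquad\sum_{2^j\ge L}2^j\,\frac{|p|+L}{p^2+4^j}\le C.
\]
This proves the first estimate for a point mass, and its part $|y|>2L$ for a
density. By M.~Riesz's theorem, convolution with $1/(p+iy)$ is bounded on
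$L^{3/2}$ uniformly in $p$. This takes care of $|y|\le2L$ and gives the second
estimate for a density. For a point mass the second estimate is a direct
computation.
\end{proof}

\section{A linearization criterion}\label{criterion}

In this section and the next we fix $0<b<a$ and put $\tau=(a-b)/3$,
$a_1=b+2\tau$. Constants depend only on $a$ and $b$. A \emph{test function} is a
real trigonometric polynomial $T$ with frequencies in $b\mathbb Q\cap[-b,b]$. We
write $E^\#(s)=\overline{E(\bar s)}$.

\begin{lemma}\label{weight}
For every test function $T$ there is a trigonometric polynomial $E$ with
frequencies in $[-b-\tau,b+\tau]$ such that $|E|^2=1+T^2$ on $\R$ and
\[
|E(s)|\ge\max(1,|T(s)|),\qquad|E^\#(s)|\le e^{-2\tau y}|E(s)|\qquad(y\ge0).
\]
The function $\Phi(s)=\Phi_T(s)=\log|E(x+i|y|)|$ is subharmonic in $\C$ and
increases with $|y|$. For $y>0$ it is the Poisson integral of its boundary values
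plus $cy$, with $0<c\le b+\tau$. Moreover, $\Phi_T\le\Phi_{T/2}+\log2$, and for
$|y_1|\le|y_2|$
\begin{equation}\label{sub}
\Phi(x+iy_1+iy_2)\le\tfrac12\Phi(x+2iy_1)+\Phi(x+iy_2)\le\Phi(x+iy_1)+\Phi(x+iy_2).
\end{equation}
\end{lemma}

\begin{proof}
Write $T$ as a Laurent polynomial of degree $m$ in $w=e^{ihs}$, where $mh\le b$.
By the Fej\'er--Riesz theorem, $1+T^2=|Q(w)|^2$ on $\R$ for a polynomial $Q$ of
degree $2m$ with no zeros in the closed disc. Put $E(s)=e^{-i(mh+\tau)s}Q(w)$. The
bounds for $E$ and the comparison of $\Phi_T$ with $\Phi_{T/2}$ follow from the
maximum principle in $w$. Also $\Phi=\max(\log|E|,\log|E^\#|)$ is subharmonic. For
each zero $w_j$ of $Q$,
\[
|w^{-1/2}(w-w_j)|^2=e^{-hy}+|w_j|^2e^{hy}-2|w_j|\cos(hx-\arg w_j)
\]
increases for $y\ge0$, and hence so does $\Phi$. The Poisson representation is
clear. It shows that $\phi(y)=\Phi(x+iy)/y$ decreases for $y>0$. For
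$0<y_1\le y_2$ we get
$(y_1+y_2)\phi(y_1+y_2)\le y_1\phi(2y_1)+y_2\phi(y_2)$, which is \eqref{sub}. The
other signs follow by monotonicity in $|y|$.
\end{proof}

Let $\sigma=\beta+\sigma'$, where $\beta$ lives on $\R$ and $\sigma'$ is given by
densities on vertical lines. Assume that
\begin{equation}\label{gap}
\|e^{(b+\tau)|\eta|}\sigma\|_*<\infty,\qquad
\int e^{ik\zeta}d\sigma(\zeta)=0\quad\text{for }|k|\le b+\tau.
\end{equation}
Let $0<\theta\le1$, and assume that $|\beta|(\R\setminus Z)\le\theta$, where
\begin{equation}\label{core}
\begin{gathered}
\text{either}\quad Z=\emptyset,\ N=-\infty,\\
\text{or}\quad Z=[-N_0,N_0],\quad N_0\ge1,\quad N\ge2N_0+2,\quad
N_0(|\beta|(\R)+1)\le\theta N.
\end{gathered}
\end{equation}
We call $T$ \emph{admissible} if $\int|T|\,d|\beta|\le\theta$, and then put
\[
U=|\CC\sigma|e^\Phi,\qquad M=\theta+\|e^\Phi\sigma'\|_*.
\]
Denote by $J_n$ the segment $n-\frac12+i[\frac14,\frac12]$.

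\begin{lemma}\label{est}
Let $T$ be admissible and $x\ge N-1$. Then
\begin{itemize}
\item[(a)] $\|1_{|y|>1}U(s)\|_\A\le CM$;
\item[(b)] $\|U(s)\|_{L^{3/2}(Y_0)}\le
CM+C\int_{\R\setminus Z}|x-t|^{-1/3}(1+|T|)\,d|\beta|(t)$;
\item[(c)] if $\dist(\xi,\Z)\le1/8$ on the support of $\sigma$, then
$\sum_{n\ge N}\max_{J_n}U\le CM$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $E_1=E$, $E_2=E^\#$ and $\mu_j=E_j\sigma$. Since
\[
\frac{e^{iks}-e^{ik\zeta}}{s-\zeta}=i\int_0^ke^{i(k-t)s}e^{it\zeta}dt,
\]
condition \eqref{gap} gives $\mu_j(\C)=0$ and
\begin{equation}\label{mult}
E_j\,\CC\sigma=\CC\mu_j.
\end{equation}
For $y>0$ we therefore have $|\CC\mu_1(s)|=U(s)$ and
$|\CC\mu_1(\bar s)|\le e^{-2\tau y}U(\bar s)$. The same holds for $\mu_2$ with $s$
and $\bar s$ interchanged. So for either choice of sign
\begin{equation}\label{pm}
(1-e^{-2\tau y})\big(U(s)+U(\bar s)\big)\le
\sum_{j=1,2}|\CC\mu_j(s)\pm\CC\mu_j(\bar s)|.
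\end{equation}

Outside $Z$ the measure $\mu_j$ has norm $\|\cdot\|_*$ at most $CM$. Hence
$|\mu_j(Z)|\le CM$, and $\mu_j^0=\mu_j|_Z-\mu_j(Z)\delta_0$ satisfies
$\|\mu_j-\mu_j^0\|_*\le CM$. If $Z\neq\emptyset$ and $x\ge N-1$, then \eqref{core}
gives
\begin{equation}\label{coreest}
|\CC\mu_j^0(s)|\le2\theta N|s|^{-2},\qquad
|\CC(\mu_j|_Z)(s)|\le4\theta,\qquad|\CC(\beta|_Z)(s)|\le4\theta.
\end{equation}
The function $N|s|^{-2}$ has bounded $\A$-norm on such lines, and its maxima on
$J_n$, $n\ge N$, have bounded sum. Now (a) follows from \eqref{pm} with the plus
sign and Lemma \ref{cauchy} for $\mu_j-\mu_j^0$. Part (b) follows from Lemma
\ref{cauchy} for $\mu_j-\mu_j|_Z$. For (c) use \eqref{pm} with the minus sign and
the bound $|(s-\zeta)^{-1}-(\bar s-\zeta)^{-1}|\le|n-\frac12-\xi|^{-2}$ on $J_n$.
\end{proof}

\begin{lemma}\label{boot}
Fix $\beta$, $\theta$, $Z$ and $N$ as above. Suppose that to every admissible $T$
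there correspond a measure $\sigma=\beta+\sigma'$ satisfying \eqref{gap} and a
number $\NN=\NN(T)$ such that
\begin{gather}
\NN\le CM,\qquad M-\theta\le C\NN(\NN+\theta)M,\label{loop}\\
\NN(T)\le2\NN(T/2),\qquad\NN(T)\le C\theta\ \text{ if }\ |T|\le1\text{ on }\R.
\label{start}
\end{gather}
If $\theta$ is less than a constant depending only on $C$, then $\omega\beta$ has
a linear gap $(-b,b)$ for some $\omega$ with $|\omega-1|\le C'\theta^2$. If
$\beta$ is real, $\omega$ can be chosen real.
\end{lemma}

\begin{proof}
We claim that $\NN(T)\le2C\theta$. This holds for $2^{-j}T$ when $j$ is large. If
it holds for $T/2$, then $\NN(T)\le4C\theta$. For small $\theta$, \eqref{loop}
then gives $M\le2\theta$, and so $\NN(T)\le2C\theta$. The claim follows by
induction, and with it $M-\theta\le C'\theta^3$. By \eqref{gap} and the bound
$|T|\le e^\Phi$,
\[
\Big|\int T\,d\beta\Big|=\Big|\int T\,d\sigma'\Big|\le C'\theta^3
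\]
for admissible $T$, after enlarging $C'$. By homogeneity,
$|\int T\,d\beta|\le C'\theta^2\int|T|\,d|\beta|$ for all test functions. With
twice the constant this holds on their complex span. The Hahn--Banach theorem in
$L^1(|\beta|)$ gives a function $\psi$ with $|\psi|\le2C'\theta^2$ and
$\int T\,d\beta=\int T\psi\,d\beta$ for all $T$. Take $\omega=1-\psi$, or its real
part if $\beta$ is real.
\end{proof}

\section{Linearization and its consequences}\label{linsec}

On $\Z$ the nonlinear term couples two neighbouring sites, so we have to compare
$\Phi$ on different vertical lines. Let $\kappa$ be the harmonic measure of $J_0$
at the origin in $\{|s|<3/4\}\setminus J_0$. Put $c_0=\kappa/8$ and
$\ell_n=\Phi(n+i)$. Recall Harnack's inequality $|\nabla\Phi|\le\Phi/|y|$.

\begin{lemma}\label{lines}
There is an absolute constant $\delta\in(0,1/8)$ with the following property. For
every $T$ and $n$ there are points $x_n^\pm\in n\pm[2\delta,3\delta]$ such that
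\[
\Phi(\xi+iy)\le\Phi(x_n^\pm+iy)+c_0\ell_n/2\qquad(|\xi-n|\le\delta,\ y\in\R).
\]
\end{lemma}

\begin{proof}
Let $x_n^\pm$ maximize $\Phi$ on the segment $J=n\pm[2\delta,3\delta]$. By
monotonicity in $|y|$ and Harnack's inequality, $\Phi\le3\ell_n$ for $|x-n|\le1$,
$|y|\le1$. Let $P$ be large and $\delta<1/(8P)$. For $|y|\ge P\delta$ and
$|x-n|\le1$ we have $|\nabla\Phi|\le3\ell_n/(P\delta)$, because $\Phi/|y|$
decreases. So the two values of $\Phi$ differ by at most $12\ell_n/P$.

Now let $|y|\le P\delta$. The Green function of the complement of $J$ with pole at
infinity is at least $\log(1/\delta)$ on the circle $|s-n|=1$. At $\xi+iy$ it is
at most $\log(4P+16)$. Since $\Phi$ is subharmonic,
\[
\Phi(\xi+iy)\le\Phi(x_n^\pm)+3\ell_n\,\frac{\log(4P+16)}{\log(1/\delta)},
\]
and $\Phi(x_n^\pm)\le\Phi(x_n^\pm+iy)$. Choose first $P$ and then $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin} on $\Z$]
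Take $m_n$ from Lemma \ref{mn}. In case (i) put $N=-\infty$, $\beta=q$ and
$\theta=\sum m_n$. In case (ii) fix a small $\theta$ and define $\beta$ by
\[
\beta_n=q_n\quad(n\ge N),\qquad R_N^-=-\sum_{n<N}\beta_nz^n.
\]
Since $R_N^-$ converges in $\W$, we can choose $N_0$ and then $N$ so that
\eqref{core} holds, $|\beta|(\R\setminus Z)\le\theta$ and
$\sum_{n\ge N}m_n\le\theta$. In both cases it remains to verify the hypotheses of
Lemma \ref{boot}.

\emph{The measure.} For $n\ge N$ and $n-1<x<n$ put
\[
K(s)=-\int_0^\infty R_n(t)\,t^{-s}\,\frac{dt}t.
\]
Rotating the ray of integration by $\pm a_1$, we get
\begin{equation}\label{Kapr}
|K(s)|\le2m_ne^{-a_1|y|}/\dist(x,\Z).
\end{equation}
Mellin inversion gives $R_n(z)=-\frac1{2\pi}\int K(s)z^s\,dy$ for $|\arg z|<a_1$.
Given $T$, take $x_n^\pm$ from Lemma \ref{lines} and put
\[
\xi_n=x_n^-+x_n^+-n,\qquad
\Gamma_n=\frac1{4\pi^2}\,K(x_n^-+i\,\cdot)*K(x_n^++i\,\cdot).
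\]
Then $|\xi_n-n|\le\delta$ and
$z^{-n}R_nR_{n+1}=\int\Gamma_n(\eta)z^{\xi_n+i\eta}d\eta$. Equation \eqref{ric}
reads
\begin{equation}\label{quad}
R_n-R_{n+1}=q_nz^n-\bar q_nz^{-n}R_nR_{n+1}.
\end{equation}
Its right side is $\int z^\zeta d\sigma_n$, where $\sigma_n$ is $q_n\delta_n$
minus the density $\bar q_n\Gamma_n$ on the line $\xi=\xi_n$. Put
$\sigma_n=\beta_n\delta_n$ for $n<N$, and $\sigma=\sum\sigma_n$. Summing
\eqref{quad}, we find for $n\ge N$ and $|\arg z|<a_1$ that
\begin{equation}\label{two}
R_n=\sum_{j\ge n}\int z^\zeta d\sigma_j\quad(|z|\le1),\qquad
R_n=-\sum_{j<n}\int z^\zeta d\sigma_j\quad(|z|\ge1).
\end{equation}
Comparing the two formulas on the circle gives \eqref{gap}, with convergence
ensured by \eqref{Kapr}. Substituting them in the definition of $K$ shows that
$K=\CC\sigma$ on the lines
\begin{equation}\label{good}
x>N-1,\qquad\dist(x,\Z)\ge2\delta.
\end{equation}

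\emph{The estimates.} Let $\NN$ be the supremum of $\|K(s)e^{\Phi(s)}\|_\A$ over
the lines \eqref{good}. Conditions \eqref{start} follow from Lemma \ref{weight}
and \eqref{Kapr}. Parts (a) and (b) of Lemma \ref{est} give $\NN\le CM$. By
\eqref{sub} on the line $\xi=\xi_n$ and Lemma \ref{lines},
\[
\Phi(\xi_n+iy_1+iy_2)\le\Phi(x_n^-+iy_1)+\Phi(x_n^++iy_2)+c_0\ell_n.
\]
Together with \eqref{tame} this yields
\begin{equation}\label{Msum}
M-\theta\le C\NN^2\sum_{n\ge N}|q_n|e^{c_0\ell_n}.
\end{equation}
To bound the sum, note that for $n-1<x<n$
\[
(s-n)K(s)=q_n-(s-n)\int_0^\infty\big(f_n(t)-q_n1_{t<1}\big)t^{n-s}\,\frac{dt}t.
\]
By Lemma \ref{mn} the right side is analytic and at most $Cm_n$ in modulus in the
disc $|s-n|\le3/4$. It equals $q_n$ at the centre. On $J_n$ we have
$\Phi\ge\ell_n/8$, so there its modulus is at most $m_n'e^{-\ell_n/8}$, where
$m_n'=\max_{J_n}U$. The two-constants theorem gives
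\[
|q_n|e^{c_0\ell_n}\le(Cm_n)^{1-\kappa}(m_n')^\kappa\le C(m_n+m_n').
\]
By Lemma \ref{est}(c), the sum in \eqref{Msum} is at most $CM$. This proves
\eqref{loop}.
\end{proof}

On the line there is no shift between sites. The difficulty now is that $K$ must
be controlled down to the real axis.

\begin{proof}[Proof of Theorem \ref{lin} on $\R$]
Put $f_x=e^{-ikx}R_x$. For $\Im k\ge0$, equation \eqref{ric} gives $|f_x|<1$ and
$-\partial_x|f_x|\le|q|-|f_x|\Im k$. Hence
\[
|f_x(k)|\le\int_0^\infty|q(x+t)|e^{-t\Im k}dt.
\]
The solution $R_x^-$ that vanishes at $-\infty$ obeys the mirror bound for
$\Im k\le0$, and it continues $R_x$ across the gap.

In case (i) put $N=-\infty$, $\beta=q$ and $\theta=\|q\|$. In case (ii) fix a
small $\theta$, let $\beta=q$ on $(N,\infty)$, and define $\beta$ on $(-\infty,N)$
by $R_N^-=-\int_{-\infty}^N\beta(t)e^{ikt}dt$. The Neumann series for the product
integral and Wiener's lemma show that $\beta$ converges in $L^1\cap L^2$ as
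$N\to\infty$. Choose $N_0$ and then $N$ so that \eqref{core} holds, the norms of
$\beta$ and $q$ outside $Z$ are at most $\theta$, and
$\|q\|^2\le\theta^2(N-N_0)$.

The Laplace transform is bounded on $L^2(0,\infty)$. So in both cases
$\int|f_x(u+it)|^2dt\le C\theta^2$ for $|u|<a$ and $x>N$. Put
\[
K(s)=-\int_\R f_x(it)e^{ity}dt,\qquad
\Gamma_x=\frac1{4\pi^2}\,K(x+i\,\cdot)*K(x+i\,\cdot).
\]
By the Paley--Wiener theorem, $\|K(s)e^{a_1|y|}\|_{L^2(dy)}\le C\theta$. Hence
$|\Gamma_x(\eta)|\le C\theta^2e^{-a_1|\eta|}$. Let
$\sigma'=-1_{\xi>N}\,\overline{q(\xi)}\,\Gamma_\xi(\eta)\,d\eta\,d\xi$. Integrating
\eqref{ric}, we obtain the analogue of \eqref{two}, with integrals over $\xi>x$
and $\xi<x$. As before, \eqref{gap} holds and $K=\CC\sigma$ for $x>N$. Also
$\CC\sigma'$ is continuous and at most $C\theta^3$ in modulus, since $q\in L^2$.

Define
\[
\NN=\sup_{x>N}\int|K(x+iy)|\,e^{\Phi(x+2iy)/2}dy.
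\]
Conditions \eqref{start} are clear. By \eqref{sub} and \eqref{tame},
$\|\Gamma_xe^\Phi\|_\A\le C\NN\|U\|_\A$ on each vertical line. We multiply by
$|q(x)|$, integrate, and use Lemma \ref{est}(a),(b) together with
$\int_N^\infty|q(x)||x-t|^{-1/3}dx\le C\theta$. The result is
$M-\theta\le C\NN\theta M$.

It remains to prove $\NN\le CM$. The range $|y|>1$ is covered by Lemma
\ref{est}(a), and by symmetry it suffices to consider $0<y<1$. Using \eqref{mult},
write $E\,\CC\sigma=V+W$, where $V$ is the Cauchy integral of
$E\beta1_{\R\setminus Z}$. By Lemma \ref{cauchy} and \eqref{coreest},
$\int_0^1|W(x+iy)|\,dy\le CM$. For real $t\ge N-1$, H\"older's inequality gives
\[
|W(t)|\le4\theta+C\int_N^\infty|q(\xi)|\,\|\Gamma_\xi e^\Phi\|_\A\,|t-\xi|^{-2/3}d\xi.
\]
Let $\mathfrak m$ be normalized Lebesgue measure on $[x-y,x+y]$. The boundary
values of $\CC(\beta1_{\R\setminus Z})$ have $L^2$-norm at most $C\theta$.
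Since $|E|\ge1$, we get
\[
\int|V/E|\,d\mathfrak m\le\int\big(|\CC\sigma|+|W|\big)d\mathfrak m\le CMy^{-2/3}.
\]
The Poisson measure at $s$ can be written as
$\frac16\mathfrak m+\frac56\mathfrak m'$ with a probability measure
$\mathfrak m'$. Kolmogorov's weak type inequality gives
$\int|V|^{1/2}d\mathfrak m'\le C(\theta/y)^{1/2}$. Since $V$ belongs to the
Smirnov class, Jensen's inequality yields
\[
\log|V(s)|\le\tfrac16\int\Phi\,d\mathfrak m+\tfrac16\log(CMy^{-2/3})
+\tfrac56\log(CM/y).
\]
On the other hand,
\[
\Phi(s)-\tfrac12\Phi(x+2iy)=\frac y\pi\int\Big(\frac{\Phi(t)}{(t-x)^2+y^2}
-\frac{\Phi(t)}{(t-x)^2+4y^2}\Big)dt\ge\frac3{5\pi}\int\Phi\,d\mathfrak m,
\]
and $3/(5\pi)>1/6$. Therefore
$|K(s)|e^{\Phi(x+2iy)/2}\le CMy^{-17/18}+|W(s)|$. Integrating over $0<y<1$, we get
$\NN\le CM$. Lemma \ref{boot} completes the proof.
\end{proof}

If $q$ has a nonlinear gap and vanishes on $[N,\infty)$, then $R_N\equiv0$. By
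analytic continuation $R_N^-\equiv0$, so $r\equiv0$ and $q=0$. Thus in Theorem
\ref{lin}(ii), $\gamma\ne0$ whenever $q\neq0$ and $\epsilon<1$.

\begin{proof}[Proof of Corollary \ref{classical}]
Take a real $\gamma$ from Theorem \ref{lin}(ii), with $\epsilon=1/2$. For (i),
apply the Eremenko--Novikov theorem to $\gamma$, with the origin moved to $N$, and
let $b\to a$. By \cite[\S3]{MP}, a non-zero finite real measure with a linear gap
cannot be non-positive on a long family of intervals, and its positive part cannot
integrate $e^w$ over $[0,\infty)$ for $w$ as in (iii). Applied to $\gamma$, this
gives (iii). It also gives (ii), after reflecting $q$ if necessary so that the
intervals in $(0,\infty)$ form a long family.
\end{proof}

\section{Potentials with prescribed signs}\label{signs}

We start from an extreme linear solution. The following lemma is an instance of
de Branges' extreme point method \cite{dB}, as used in \cite{MP}.

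\begin{lemma}\label{ext}
Suppose that some non-zero real summable sequence, positive only on $A$ and
negative only on $B$, has a linear gap $(-a,a)$. Then there is such a sequence
$\gamma$ with $\|\gamma\|=1$ for which $\CC\gamma$ has no zeros.
\end{lemma}

\begin{proof}
Such sequences of norm at most $1$, together with $0$, form a weak-$*$ compact
convex set. Let $\gamma\ne0$ be an extreme point. Then $\|\gamma\|=1$, and the
support of $\gamma$ is infinite. Suppose that $\CC\gamma(s_0)=0$. As in
\eqref{mult}, the sequence $\gamma_n/(n-s_0)$ has the same gap. Hence so does
$\gamma h$, where $h_n=\Re(n-s_0)^{-1}$ is bounded and non-constant on the support
of $\gamma$. Put $h^*=\sum|\gamma_n|h_n$. For small $\epsilon$ both sequences
$\gamma(1\pm\epsilon(h-h^*))$ belong to our set, a contradiction.
\end{proof}

\begin{theorem}\label{exist}
Let $\gamma$ be as in Lemma \ref{ext} and let $0<\tau\le a/2$. There is a real
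potential $q$ on $\Z$ with $\operatorname{sign}q=\operatorname{sign}\gamma$ and a
nonlinear gap $(-a+\tau,a-\tau)$.
\end{theorem}

\begin{proof}
Constants now depend on $a$ and $\tau$, and $\la t\ra=1+|t|$.

\emph{The weight.} The function $S=1/\CC\gamma$ is real and entire. Its zeros are
simple and form the support $\Lambda$ of $\gamma$, and
$S'(\lambda)=1/\gamma_\lambda$. By Krein's theorem \cite{L} it has exponential
type, and therefore
\begin{equation}\label{logder}
\partial_y\log|S(s)|=\sum_{\lambda\in\Lambda}\frac y{|s-\lambda|^2}.
\end{equation}
As in \eqref{mult}, the gap gives
\begin{equation}\label{Slow}
|S(s)|^{-1}\le e^{-a|y|}\sum_\lambda\frac{|\gamma_\lambda|}{|s-\lambda|}
\le\frac{e^{-a|y|}}{|y|}.
\end{equation}
So $\log|S|$ is positive and harmonic for $y>1$. Put
\[
\Psi(s)=\log|S(x+i|y|+3i)|,\qquad\Phi(s)=\Psi(s)-\tau|y|.
\]
Then $\Psi\ge a|y|$, $\Psi$ increases with $|y|$, and $\Psi/|y|$ decreases. Hence
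$\Phi$ is subadditive on vertical lines. For $y_1,y_2$ of the same sign this
follows as in \eqref{sub}. For opposite signs and $|y_1|\le|y_2|$, use
$\Phi(x+iy_1+iy_2)\le\Phi(x+iy_2)+\tau|y_1|$ and $\tau|y_1|\le\Phi(x+iy_1)$.
Harnack's inequality in the half-plane $y>1$, applied to $\log|S|$, gives
$|\partial_x\Psi(s)|\le\Psi(x)/2$. So a shift from $\lambda$ to $\lambda\pm\frac12$
changes $\Phi$ by at most $\Psi(\lambda)/2$, and
\begin{equation}\label{sub2}
\Phi(\lambda+iy_1+iy_2)\le\Phi(\lambda-\tfrac12+iy_1)+\Phi(\lambda+\tfrac12+iy_2)
+\Psi(\lambda).
\end{equation}
Let $\mathcal L$ be the union of the lines $x\in\Z+\frac12$. Since
$\Lambda\subset\Z$, formula \eqref{logder} yields
\begin{equation}\label{Scomp}
|S|\ge ce^\Psi\ \text{on }\mathcal L,\qquad|S'(\lambda)|\ge ce^{\Psi(\lambda)},\qquad
|S(\lambda+i\eta)|\le C\min(1,|\eta|)\,e^{\Psi(\lambda+i\eta)}.
\end{equation}

\emph{The equation.} Let $\|g\|_\B=\sup_j2^j\|g\|_{L^2(Y_j)}$. Then
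$\|g\|_1\le C\|g\|_\B$. Also $\|g_1*g_2\|_\B\le C\|g_1\|_\B\|g_2\|_\B$, because one
of the two variables is at least half of their sum in modulus. Consider the real
Banach space of functions $V$ on $\mathcal L\cup\Lambda$ with
$V(\bar s)=\overline{V(s)}$ and
\[
\|V\|=\sup_{x\in\Z+1/2}\|e^{-\tau|y|}V(s)\|_\B
+\sup_{\lambda\in\Lambda}\la\lambda\ra^{3/2}|V(\lambda)|<\infty.
\]
It contains the entire function
\[
H(s)=\int_\R\Big(\frac{\sin\frac\tau2(s-t)}{s-t}\Big)^2\la t\ra^{-3/2}dt,
\]
since $H(x)\asymp\la x\ra^{-3/2}$ and $|H(s)|\le Ce^{\tau|y|}\la y\ra^{-2}$. To each
$V$ we associate
\[
K=\frac VS\ \text{on }\mathcal L,\qquad q_\lambda=\frac{V(\lambda)}{S'(\lambda)},\qquad
\Gamma_\lambda=\frac1{4\pi^2}\,K(\lambda-\tfrac12+i\,\cdot)*K(\lambda+\tfrac12+i\,\cdot),
\]
and we put $q_n=0$ for $n\notin\Lambda$. With $\zeta=\lambda+i\eta$, define
\begin{gather*}
\QQ(V)(s)=-\sum_{\lambda\in\Lambda}q_\lambda\int\KK(s,\zeta)S(\zeta)
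\Gamma_\lambda(\eta)\,d\eta,\\
\KK(s,\zeta)=\frac{\sin\tau(s-\bar\zeta)}{\sin\tau(\zeta-\bar\zeta)}
\Big(\frac1{s-\zeta}-\frac1{s-\bar\zeta}\Big).
\end{gather*}
As a function of $s$, the kernel has one pole, at $\zeta$, with residue $1$. The
map $\QQ$ is the diagonal of a trilinear map and preserves the symmetry of $V$. We
claim that this trilinear map is bounded. We write the estimate on the diagonal;
the general case is identical.

Put $g_\lambda(\eta)=q_\lambda S(\zeta)\Gamma_\lambda(\eta)e^{-\tau|\eta|}$. By
\eqref{sub2} and \eqref{Scomp},
\begin{equation}\label{gl}
\big\|g_\lambda/\min(1,|\eta|)\big\|_\B\le C\|V\|^3\la\lambda\ra^{-3/2}.
\end{equation}
Here the factor $e^{\Psi(\lambda)}$ from \eqref{sub2} is cancelled by
$1/S'(\lambda)$. Let $\KK_0=e^{\tau|\eta|-\tau|y|}\KK$ and $p=x-\lambda$. Using
$|\sin\tau(s-\bar\zeta)|\le C\min(1,|s-\bar\zeta|)e^{\tau|y+\eta|}$, we obtain
\begin{equation}\label{K0}
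|\KK_0(s,\zeta)|\le\frac{C\la\eta\ra}{(1+|p|+|y|+|\eta|)\,|s-\zeta|}.
\end{equation}
For $s\in\Lambda$, by \eqref{gl} and \eqref{K0}, the term with index $\lambda$ is
at most
\[
C\|V\|^3\la\lambda\ra^{-3/2}\sum_j\frac{2^{j/2}}{(|p|+2^j)^2}
\le C\|V\|^3\la\lambda\ra^{-3/2}\la p\ra^{-3/2}.
\]
These terms add up to at most $C\|V\|^3\la s\ra^{-3/2}$.

On a line of $\mathcal L$, consider $\KK_0$ as an operator from $L^2(Y_j)$ to
$L^2(Y_l)$. If $|j-l|\ge2$ or $j=0$, then by \eqref{K0} its norm is at most
$C2^{(l+3j)/2}4^{-\max(j,l)}$. In the remaining cases $|\eta|\ge1$. The quotient
of sines, multiplied by $e^{\tau|\eta|-\tau|y|}$, is then a sum of two products of
a bounded function of $s$ and a bounded function of $\zeta$. So the norm is at
most $C$, by the $L^2$-boundedness of the Cauchy kernel. After multiplication by
$2^{l-j}$ these norms have a bounded sum over $j$. Thus $\KK_0$ is bounded on $\B$
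uniformly in $p$, and summing \eqref{gl} over $\lambda$ proves the claim.

For small $\theta>0$ the contraction principle now gives a solution of
\[
V=\theta H+\QQ(V),\qquad\|V-\theta H\|\le C\theta^3.
\]
In particular $V(\lambda)=\theta H(\lambda)(1+O(\theta^2))>0$. So $q$ is a real
potential with the signs of $\gamma$.

\emph{The gap.} Let $|k|<a-\tau$, write $z^s=e^{iks}$, and put
\[
R_n=-\frac1{2\pi}\int K(s)z^s\,dy,\qquad x=n-\tfrac12.
\]
By \eqref{Slow}, $|R_n|\le C\sum_\lambda|\gamma_\lambda|/|n-\frac12-\lambda|$, which
tends to zero as $n\to\pm\infty$. Apply the residue theorem in the strip
$|x-n|\le\frac12$ to $H(s)z^s/S(s)$ and to $\KK(s,\zeta)S(\zeta)z^s/S(s)$, and then
integrate in $\zeta$. This is justified by \eqref{Slow}, \eqref{gl} and
\eqref{K0}. If $n\notin\Lambda$ there are no poles. If $n\in\Lambda$, the residues
at $n$ add up to $q_nz^n$, and those at the points $\zeta=n+i\eta$ add up to
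\[
-q_n\int\Gamma_n(\eta)z^{n+i\eta}d\eta=-q_nz^{-n}R_nR_{n+1}.
\]
Thus \eqref{quad} holds for all $n$. Since $|R_n|<1$ for large $n$, the sequence
$R_n$ solves \eqref{ric} in the disc. It tends to zero at both ends, so $r(k)=0$.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{osc} and Corollary \ref{BM}]
Lemma \ref{ext}, Theorem \ref{exist} and Theorem A give
$G_{\rm nl}(A,B)\ge\pi D(A,B)$. Conversely, let $q\ne0$ be positive only on $A$ and
negative only on $B$, with a nonlinear gap $(-a,a)$. Let $\pi d<b<a$ and take
$\gamma$ from Theorem \ref{lin}(ii). Theorem A provides a sequence on which
$\gamma$ alternates in sign and which has density at least $d$ on a short
partition. Far to the right this sequence alternates between $A$ and $B$. The
reflected potential supplies such a sequence far to the left. Joining the two
halves, we get $D(A,B)\ge d$.

For the lower bound in the corollary, distribute a sequence in $X$ alternately
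between two sets $A$ and $B$. For the upper bound, repeat the last argument with
the real or the imaginary part of $\gamma$, whichever is non-zero.
\end{proof}

\section{Singularities of Schur functions}\label{sing}

To prove Theorem \ref{schur} we approximate $q$ on dyadic intervals by small
potentials that have a nonlinear gap. In the notation of \eqref{prod}, put
$\rho^{(n)}=z^nu_n/\bar v_n$ and
$\rho=\lim_{n\to-\infty}\rho^{(n)}=\sum\rho_jz^j$. Then $|\rho|=|r|$ on the circle.
The map $q\mapsto\rho$ is real analytic from a small ball of $\ell^1$ into $\W$,
and its derivative at $0$ is the Fourier isomorphism. So every small $\rho\in\W$
comes from a potential with $\|q\|\le2\|\rho\|_\W$. The next lemma is a form of the
Marchenko equation, cf.\ \cite{GC}.

\begin{lemma}\label{march}
Let $\rho,\tilde\rho$ correspond to potentials $q,\tilde q$. If
$\sum_{j\ge n}|\rho_j|$ and $\sum_{j\ge n}|\tilde\rho_j|$ are at most $1/2$, then
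$|q_n-\tilde q_n|\le C\sum_{j\ge n}|\rho_j-\tilde\rho_j|$.
\end{lemma}

\begin{proof}
By \eqref{prod}, $\rho^{(n)}-\rho^{(n+1)}=q_n\Pi_{n+1}z^n/(\bar v_n\bar v_{n+1})$,
which has spectrum in $(-\infty,n]$. Hence
$h:=\sum_{j\ge0}\rho_{n+j}z^j=P_{\ge0}(u_n/\bar v_n)$, where $P$ denotes the Fourier
projection. Using $|u_n|^2/\bar v_n=v_n-\Pi_n/\bar v_n$, we get
\[
u_n=P_{\ge0}(h\bar v_n),\qquad v_n=1+P_{>0}(h\bar u_n).
\]
For $\|h\|_\W\le1/2$ this system has a unique solution, which is Lipschitz in $h$.
Finally, $q_n=u_n(0)$.
\end{proof}

Let $\chi_L(j)$ be the sum of the coefficients of $1,w,\dots,w^j$ in
$(w(1+w)/2)^L$. It increases from $0$ for $j<L$ to $1$ for $j\ge2L$.

\begin{lemma}\label{cut}
Let $b'<a'<\pi$, $t>1$, and let $\Omega$ be the union of the unit disc and the
sector $\{|z|<t,\ |\arg z|<a'\}$. If $\phi=\sum_{j\ge0}\phi_jz^j$ is analytic in
$\Omega$ and continuous in $\overline\Omega$, then
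$\phi^L=\sum\chi_L(j)\phi_jz^j$ continues to $\Omega$, and
$|\phi^L|\le Ce^{-cL}\max|\phi|$ in a neighbourhood of $\overline{I_{b'}}$. The
neighbourhood and the constants depend only on $\Omega$ and $b'$.
\end{lemma}

\begin{proof}
With $w=z/\zeta$,
\[
\phi^L(z)=\frac1{2\pi i}\int_{\partial\Omega}\Big(\frac{w(1+w)}2\Big)^L
\frac{\phi(\zeta)}{\zeta-z}\,d\zeta.
\]
For $z\in\overline{I_{b'}}$ and $\zeta\in\partial\Omega$ we have $|w|\le1$ and
$w\ne1$. So $|w(1+w)/2|<1$, and compactness finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schur}]
Extend $q$ by zero to $n<0$, so that $\rho=u_0/\bar v_0$. The identities
$v_0=\Pi_0/((1-|f|^2)\bar v_0)$ and $u_0=fv_0$ show that $v_0$ and $u_0$ continue
analytically across $I_a$. Hence $\rho$ is real analytic on $I_a$, and
$\phi=\sum_{j\ge0}\rho_jz^j$ continues across $I_a$.

Choose $b<b_3<b_2<b_1<a$ and a smooth function $\psi$ on the circle that is
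supported in $I_{b_1}$ and equals $1$ on $I_{b_2}$. By Lemma \ref{cut} and the
Cauchy estimates, $\|\psi\phi^L\|_\W\le Ce^{-cL}$. So the function
$\tilde\rho=(1-\psi)\phi^L$ vanishes on $I_{b_2}$, tends to zero in $\W$ as
$L\to\infty$, and satisfies
$\sum_{j\ge2L}|\tilde\rho_j-\rho_j|\le Ce^{-cL}$. For large $L$ it comes from a
potential $q^L$ with a nonlinear gap $(-b_2,b_2)$, and $\|q^L\|\to0$. By Lemma
\ref{march},
\begin{equation}\label{close}
|q_n^L-q_n|\le Ce^{-cL}\qquad(n\ge2L).
\end{equation}
Theorem \ref{lin}(i) gives multipliers $\omega^L$, tending to $1$ uniformly, such
that $\gamma^L=\omega^Lq^L$ has a linear gap $(-b_3,b_3)$.

Let $L$ run through $L_0,2L_0,4L_0,\dots$, with $L_0$ large, and put
\[
\omega=1-\chi_{2L_0}+\sum_L(\chi_{2L}-\chi_{4L})\,\omega^L.
\]
The sequence $\chi_{2L}-\chi_{4L}$ is non-negative and supported in $[2L,8L]$.
Together with $1-\chi_{2L_0}$ these sequences add up to $1$, so $\omega_n\to1$. By
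\eqref{close}, $\sum\omega_nq_nz^n$ differs from
\begin{equation}\label{series}
\sum_L\ \sum_n(\chi_{2L}-\chi_{4L})(n)\,\gamma_n^Lz^n
\end{equation}
by a function analytic in a disc of radius greater than $1$. Each series
$\sum_{n\ge0}\gamma_n^Lz^n$ continues across $I_{b_3}$ as
$-\sum_{n<0}\gamma_n^Lz^n$, and the continuation is bounded by $\|\gamma^L\|$. By
Lemma \ref{cut}, the inner sum in \eqref{series} is $O(e^{-cL})$ in a fixed
neighbourhood of $\overline{I_b}$. So \eqref{series} converges uniformly there. If
$q$ is real, replace $\omega$ by its real part.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fabry}]
The classical theorems of Fabry and P\'olya state that (i) and (ii) hold with the
power series $\sum q_nz^n$ in place of $f$, see \cite[\S1]{E}. In case (i) we may
centre the arc at $1$, since replacing $q_n$ by $e^{ikn}q_n$ rotates $f$. If $f$
has no singular point on the closed arc, it continues across $I_a$ for some
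$a>\pi\Delta$. Take $\pi\Delta<b<a$ in Theorem \ref{schur}. The series
$\sum\omega_nq_nz^n$ has radius of convergence $1$. Up to finitely many terms it
has the same zero coefficients as $q$, and in case (ii) the same signs. Yet it
continues across $I_b$, which contradicts the classical theorems.
\end{proof}

\end{document}
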